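# The classification of infinitesimal and continuous Hecke algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all infinitesimal and continuous Hecke algebras of Etingof, Gan and Ginzburg, for every complex reductive group and every finite-dimensional representation. For a faithful representation, every infinitesimal Hecke algebra is a tensor product of twisted enveloping algebras and central reductions of finite W-algebras of hook or minimal type. The main external input is the classification of irreducible holonomy algebras.

## 1. Introduction

We work over ℂ. A *pair* (𝔤,V) is a reductive Lie algebra with a finite-dimensional semisimple module. For an equivariant map κ: Λ²V → U(𝔤), put

$$H_\kappa(\mathfrak g,V)=U(\mathfrak g)\ltimes TV\big/\big([x,y]-\kappa(x,y)\big).$$

Filter this algebra by deg V = 1 and deg 𝔤 = 0. It is an *infinitesimal Hecke algebra*, and κ is a *PBW parameter*, if the natural map U(𝔤)⋉SV → gr H_κ is an isomorphism. By [EGG, WW], this is equivalent to

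$$\textstyle\sum_{\rm cyc}[\kappa(x,y),z]=0\quad\text{in }U(\mathfrak g)\ltimes TV.\tag{1}$$

Let G be a reductive group, possibly disconnected, with a representation ρ on V. Replacing U(𝔤) by the convolution algebra O(G)\* gives the *continuous Hecke algebras*. Their PBW parameters are the equivariant maps κ: Λ²V → O(G)\* satisfying [EGG, Theorem 2.4]

$$\textstyle\sum_{\rm cyc}(z-gz)\,\kappa(x,y)=0.\tag{2}$$

### Previous results

Etingof, Gan and Ginzburg posed the problem of finding all PBW parameters. For finite G the answer is due to Drinfeld [Dr]; see also [RS]. For infinite groups the following was known.

- The paper [EGG] solves both problems for (GL_n, ℂⁿ⊕ℂⁿ\*) and (Sp_{2n}, ℂ²ⁿ), and relates 𝔤-valued parameters to symmetric pairs. For V = U⊕U\*, with U faithful, irreducible and not symplectic, it reduces (2) to invariant distributions on a possibly non-reduced scheme.
- Tsymbaliuk [T] solves both problems for (SO_n, ℂⁿ).
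- Losev and Tsymbaliuk [LT, T] identify these three infinitesimal families with W-algebras.
- Flake and Mackscheidt [FM] study an analogue for exterior powers in Deligne's category Rep(O_t). They recover the orthogonal and symplectic families and record the general classification as open.

The classical limit of (1) also occurs in holonomy theory. Chi, Merkulov and Schwachhöfer [CMS] used it to construct connections. The irreducible symplectic representations for which it has an invariant solution of degree at least two are listed in [MS, Theorem C]. We take the link with curvature tensors from these papers.

The three theorems below extend the two classification theorems and the W-algebra theorem of [T] from (SO_n, ℂⁿ) to arbitrary reductive groups and representations. We assume neither irreducibility nor the existence of an invariant form.

### New results

The direct sum of two pairs is (𝔤⊕𝔤′, V⊕V′), with 𝔤V′ = 𝔤′V = 0. Call the following pairs *basic*. Each comes with a set Δ of degrees.

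| Type | Pair | Δ |
|---|---|---|
| GL | (gl_n, ℂⁿ⊕ℂⁿ\*), n ≥ 1 | {1,2,3,…} |
| Sp | (sp_{2n}, ℂ²ⁿ), n ≥ 1 | {2,4,6,…} |
| O | (so_n, ℂⁿ), n ≥ 3 | {1,3,5,…} |
| M | (sl₂⊕so_n, ℂ²⊗ℂⁿ) for n ≥ 3; (sl₂, S³ℂ²); (sp₆, Λ³₀ℂ⁶); (sl₆, Λ³ℂ⁶); (so₁₂, half-spin); (e₇, ℂ⁵⁶) | {2} |
| S | the isotropy representation of an irreducible symmetric pair, if not of type GL or O | {1} |

An irreducible symmetric pair means a ℤ/2-graded semisimple Lie algebra 𝔤⊕V with V ≠ 0 and no proper nonzero graded ideal. The pairs of type M come from 𝔰 = so_{n+4}, G₂, F₄, E₆, E₇, E₈. A long-root sl₂ gives the decomposition 𝔰 = (sl₂⊕𝔤)⊕(ℂ²⊗V), and V has an invariant symplectic form ω.

For d ∈ Δ we define f_d ∈ Λ²V\*⊗Sᵈ𝔤. In type S, f₁ is the bracket. In the *classical* types GL, Sp and O, identify 𝔤\* with 𝔤 by the trace form. Then f_d(x,y)(A) is the coefficient of τᵈ in, respectively,

$$\frac{y((1-\tau A)^{-1}x)}{\det(1-\tau A)},\qquad \frac{\omega(x,(1-\tau^2A^2)^{-1}y)}{\det(1-\tau A)},\qquad \frac{(x,\tau A(1+\tau^2A^2)^{-1}y)}{\det(1+\tau^2A^2)^{1/2}}.$$

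In the first formula x ∈ ℂⁿ and y ∈ ℂⁿ\*, and both subspaces are isotropic for f_d. In type M, identify 𝔤\* with 𝔤 by the Killing form B of 𝔰, and put

$$f_2(x,y)(A)=\omega(A^2x,y)+\frac{B(A,A)}{2\dim V+8}\,\omega(x,y).$$

Given any pair, write 𝔤 = 𝔫⊕𝔤′ as a sum of ideals, where 𝔫 is the kernel of the action. Splitting off basic summands for as long as possible gives

$$(\mathfrak g',V)=(\mathfrak g_0,V_0)\oplus(\mathfrak g_1,V_1)\oplus\dots\oplus(\mathfrak g_r,V_r).\tag{3}$$

Here (𝔤_i,V_i) is basic for i ≥ 1, with degrees Δ_i and tensors f_{i,d}, and (𝔤₀,V₀) has no basic direct summand. Let sym: S𝔤 → U(𝔤) be symmetrization.

**Theorem 1.** *The PBW parameters of (𝔤,V) form a free module over the centre of U(𝔫). A basis consists of a basis of the invariant two-forms on V, together with the maps sym f_{i,d} for 1 ≤ i ≤ r and d ∈ Δ_i.*

In particular, a faithful pair has an infinite-dimensional space of PBW parameters exactly when it has a classical direct summand.

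**Theorem 2.** *Let V be faithful. Every infinitesimal Hecke algebra of (𝔤,V) is a tensor product of algebras H_{κ_i}(𝔤_i,V_i), 0 ≤ i ≤ r. If deg κ_i ≤ 1, the factor is U(𝔩)/(c−1) for a Lie algebra 𝔩 = 𝔤_i⊕V_i⊕ℂc with c central. If deg κ_i = d ≥ 2, the factor is the quotient of a finite W-algebra U(𝔰,e) by a centrally generated ideal, as follows:*

- *in types GL, Sp and O, 𝔰 is sl_{n+d}, sp_{2n+d} and so_{n+d} respectively, and e has Jordan type (d,1,…,1);*
- *in type M, 𝔰 is as above and e is a minimal nilpotent.*

For a group G, let N = ker ρ and choose 𝔤′ to be G-stable. Then N centralizes 𝔤′, and we identify 𝔤′ with Lie ρ(G).

For semisimple t ∈ ρ(G), put V_t = (1−t)V and Vᵗ = ker(1−t). Call t a *bireflection* if dim V_t = 2, and then choose a two-form ω_t with kernel Vᵗ. A bireflection t is *rigid* if no nonzero element of 𝔤′ both commutes with t and kills Vᵗ.

For each classical summand in (3), choose a semisimple X_i ∈ 𝔤_i with eigenvalues 1, −1, 0, …, 0 on V. Put T_i = exp(ℂX_i) ≅ ℂ^×, and choose a two-form ω_i with kernel ker X_i.

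Finally, for a functional κ on Λ²V⊗O(G), let Av κ be its composite with the projection onto G-invariants.

**Theorem 3.** *The rigid bireflections form finitely many conjugacy classes; let t_j be representatives. Let φ_a be the basis elements of degree at most 2 in Theorem 1 for (𝔤′,V). The PBW parameters of (G,V) are exactly the maps*

$$\kappa=\operatorname{Av}\Big(\sum_a\lambda_a*\varphi_a+\sum_j\omega_{t_j}\sigma_j+\sum_{i\ {\rm classical}}\omega_i\nu_i\Big),\tag{4}$$

*where λ_a, σ_j and ν_i are arbitrary algebraic distributions on N, ρ⁻¹(t_j) and ρ⁻¹(T_i) respectively.*

*If ρ is faithful, then Av(ω_{t_j}δ_{t_j}) is nonzero exactly when the centralizer of t_j acts on V_{t_j} with determinant 1. These nonzero parameters are linearly independent modulo the other terms of (4).*

For example, (SL₂, S³ℂ²) has a three-dimensional space of continuous parameters. It is spanned by ω, sym f₂, and an orbital integral over the elements of order three.

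## 2. Preliminaries

Regard elements of S𝔤 as polynomials on 𝔤\*, so that their differentials at p ∈ 𝔤\* lie in 𝔤. Let P_d = P_d(𝔤,V) be the space of f ∈ Λ²V\*⊗Sᵈ𝔤 satisfying the Bianchi identity

$$\textstyle\sum_{\rm cyc}df_p(x,y)z=0\qquad(p\in\mathfrak g^*,\ x,y,z\in V).\tag{5}$$

The space P = ⊕P_d is stable under differentiation.

**Lemma 4.** *The map sym f satisfies (1) if and only if f ∈ P.*

*Proof.* For a basis a_k of 𝔤, define an operator on V⊗S𝔤 by D(z⊗u) = Σ a_k z ⊗ ∂u/∂a_k. Identify V⊗S𝔤 with V·U(𝔤) by symmetrization. Then

$$[\operatorname{sym}u,z]=(e^D-1)(z\otimes u).$$

Indeed, for u = Aⁿ this is the binomial formula for moving z past Aⁿ, and such powers span S𝔤. Since D is locally nilpotent, e^D−1 is D times an invertible operator commuting with D. So (1) is equivalent to D(Σ_cyc z⊗f(x,y)) = 0. This is (5), and it can be checked degree by degree. ∎

A similar use of the exponential appears in the proof of [EGG, Theorem 3.14].

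The *support* of an invariant f ∈ P_d, with d ≥ 1, is the span 𝔥 of all df_p(x,y). It is an ideal, and f ∈ P_d(𝔥,V). We will use three observations.

**Scalars.** Suppose an invariant f pairs irreducible submodules U and U′ nontrivially. If a central element of the connected group generated by 𝔤 acts on them by ζ and ζ′, then ζζ′ = 1. This holds because the element acts trivially on S𝔤. We use this only for faithful pairs.

**Components.** Write V = ⊕U_i with each U_i irreducible. Then f = Σ_{i≤j} f_{ij}, where f_{ij} pairs only U_i with U_j. The torus that rescales the U_i commutes with 𝔤, so it preserves P_d^𝔤. The f_{ij} have distinct weights under this torus, so each lies in P_d^𝔤. By (5), the support of f_{ij} kills U_k for k ≠ i,j.

**Contraction.** For z ∈ V and ξ ∈ V\*, define μ(z,ξ) ∈ 𝔤\* by A ↦ ξ(Az). These functionals span 𝔤\* when V is faithful. For u ∈ S²𝔤,

$$p(du_{\mu(z,\xi)})=\xi(du_p\,z).\tag{6}$$

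### Results quoted from the literature

For 𝔤 ⊂ gl(V), the space of formal curvature tensors is K(𝔤) = P₁. Let K¹(𝔤) be the space of linear maps φ: V → K(𝔤) with Σ_cyc φ(z)(x,y) = 0. The prolongations of 𝔤 are 𝔤^{(k)} = (SᵏV\*⊗𝔤) ∩ (S^{k+1}V\*⊗V).

**(F1)** In the classical types, for d ≥ 1, the space P_d^𝔤 is the line ℂf_d if d ∈ Δ and is zero otherwise. This is [EGG, Theorem 4.2] and [T, Theorem 1.4], read through Lemma 4.

**(F2)** (Cartan, Kobayashi–Nagano [KN]; see [MS, Table 5].) Let 𝔨 ⊂ gl(U) be irreducible.

- If 𝔨^{(2)} ≠ 0, then 𝔨 = gl(U), or dim U ≥ 2 and 𝔨 is sl(U), sp(U) or csp(U).
- If 𝔨^{(2)} = 0 and 𝔨^{(1)} ≠ 0, then 𝔨^{(1)} ≅ U\*.
- If dim U ≥ 4, then csp(U)^{(1)} = sp(U)^{(1)}.

**(F3)** (The classification of irreducible complex Berger algebras [MS, Sch].) Let 𝔤 ⊂ gl(V) be semisimple and irreducible. Suppose that the values of the tensors in K(𝔤) span 𝔤, and that K¹(𝔤) ≠ 0. Then (𝔤,V) is of type Sp, O or M, or is isomorphic to one of the following:

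- (a) sl_n on ℂⁿ or S²ℂⁿ (n ≥ 3); sl_n on Λ²ℂⁿ (n ≥ 5); sl_m⊕sl_n on ℂᵐ⊗ℂⁿ (m ≥ 3, n ≥ 2); so₁₀ on ℂ¹⁶; e₆ on ℂ²⁷.
- (b) g₂ on ℂ⁷; so₇ on ℂ⁸; sl₂⊕sp_{2n} on ℂ²⊗ℂ²ⁿ (n ≥ 2).

**(F4)** (Curvature of the Riemannian holonomy algebras, complexified [Sa].) All formal curvature tensors are Ricci-flat for sl(U) and sp(U) on U⊕U\*, for g₂ on ℂ⁷, and for so₇ on ℂ⁸. For n ≥ 2,

K(sl₂⊕sp_{2n}) = ℂR₀ ⊕ K(sp_{2n}),

where R₀ is a sum of nonzero invariant elements of S²sl₂ and S²sp_{2n}.

**(F5)** ([CMS], [MS], [CS, §2].) In type M we have K(𝔤) ≅ 𝔤 and K¹(𝔤) ≅ V. The tensors (df₂)_A lie in K(𝔤): up to a constant, they are the tensors R_A(x,y) = 2ω(x,y)A + x∘Ay − y∘Ax of [CS].

## 3. Modules with one or two constituents

**Lemma 5.** *For each pair (𝔥,V) in (F4), we have P_d^𝔥 = 0 for all d ≥ 2.*

*Proof.* Identify Λ²V\* with so(V), and let f ∈ P_d^𝔥. As a tensor with d+1 slots, f is symmetric in its last d slots. By the pair symmetry of orthogonal curvature tensors, it is also symmetric in its first two. So f is an invariant element F ∈ S^{d+1}𝔥 whose Hessians lie in K(𝔥).

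Consider the four Ricci-flat cases. The Ricci endomorphism of ΣA_k⊗B_k is ΣA_kB_k, up to a nonzero constant. View F as a functional on polynomials of degree d+1 in A ∈ 𝔥. Ricci-flatness says that F kills the ideal generated by the matrix entries of A².

This ideal contains all homogeneous invariants of positive degree, because the invariants are generated by traces tr Aᵏ with k ≥ 2. For sl(U) and sp(U), take the traces on U. For g₂, take tr A² and tr A⁶. For so₇ the weights are (±x₁±x₂±x₃)/2. Let e_k be the elementary symmetric functions of the x_i². Then 2^{2k−3} tr A^{2k}, for k = 1,2,3, equals e₁, 4e₂, 48e₃ modulo the preceding e's, so these traces generate. An invariant functional that kills all invariants is zero. Hence F = 0.

For sl₂⊕sp_{2n}, take orthonormal coordinates u₁,u₂,u₃ on sl₂\* and complete them by coordinates on sp_{2n}\*. By (F4), c = ∂²F/∂u_i² is independent of i, and ∂²F/∂u_i∂w = 0 for every coordinate w ≠ u_i. For a given w, choosing u_i ≠ w shows that ∂c/∂w = 0. As c is homogeneous of degree d−1 > 0, it vanishes. Hence F ∈ S(sp_{2n}), and the case of sp(U) applies. ∎

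**Proposition 6.** *Let 𝔤 act faithfully on U₁⊕U₂, with both summands irreducible. Let 0 ≠ f ∈ P_d^𝔤, with d ≥ 2, vanish on Λ²U₁ and Λ²U₂. Then the pair is of type GL, and f has support 𝔤.*

*Proof.* For an irreducible 𝔨 ⊂ gl(U), let Q_a(𝔨) be the space of q ∈ U\*⊗Sᵃ𝔨 with dq_p(x)y = dq_p(y)x. Thus Q₀ = U\* and Q₁ = 𝔨^{(1)}.

If Q_a ≠ 0 for some a ≥ 2, differentiation gives a nonzero q ∈ Q₂. The expression dq_{μ(y,ξ)}(x)z is symmetric in x,z by definition, and in x,y by (6). It is nonzero for some ξ. Therefore

$$Q_a(\mathfrak k)\ne0\text{ for some }a\ge2\quad\Longrightarrow\quad\mathfrak k^{(2)}\neq0.\tag{7}$$

Next, a nonzero ideal of 𝔨 has no nonzero invariants in any Q_a(𝔨). If 𝔨^{(2)} = 0, this holds because every nonzero Q_a is isomorphic to U\*. Otherwise, by (F2), the group generated by the ideal contains a scalar ζ ≠ 1, and this scalar acts on Q_a by ζ⁻¹.

Let 𝔨_i be the image of 𝔤 in gl(U_i), and embed 𝔤 in 𝔨₁⊕𝔨₂. Identity (5), with two arguments in U₁ and one in U₂, gives

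$$f\in\Big(\bigoplus_aQ_a(\mathfrak k_1)\Big)\otimes U_2^*\otimes S\mathfrak k_2 .$$

The kernel of 𝔤 → 𝔨₂ is an ideal of 𝔨₁. It annihilates f and acts only on the first factor, so it is zero. By symmetry, 𝔤 ≅ 𝔨₁ ≅ 𝔨₂.

Under these identifications, f(·,y) ∈ Q_d(𝔨₁) for y ∈ U₂, and likewise with the indices exchanged. By (7), both 𝔨_i have nonzero second prolongation. So [𝔤,𝔤] is 0, sl_n with n ≥ 3, or sp_{2n} with n ≥ 1. In the first case both U_i are lines. In the other cases each U_i is the standard module or its dual. The observation on scalars now gives U₂ ≅ U₁\* as 𝔤-modules.

Write U = U₁, and let 𝔥 ⊂ gl(U) be the support of f. If dim U = 1, we are done. Otherwise 𝔥 is a nonzero ideal of gl(U), sl(U), sp(U) or csp(U), and it is spanned by values of elements of 𝔥^{(1)}. The scalars have zero prolongation, and (F2) excludes 𝔥 = csp(U) when dim U ≥ 4. Lemma 5 excludes sl(U) and sp(U). Hence 𝔥 = 𝔤 = gl(U). ∎

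**Proposition 7.** *Let V be faithful and irreducible, and let 0 ≠ f ∈ P_d^𝔤 with d ≥ 2. Then the pair is of type Sp, O or M, and f has support 𝔤.*

*Proof.* By the observation on scalars, 𝔤 is semisimple. Let 𝔥 be the support. As an 𝔥-module, V ≅ U^{⊕m} with U faithful and irreducible, and m ≥ 2 if 𝔥 ≠ 𝔤.

Suppose m ≥ 2, and split f into components with respect to 𝔥. The support of a diagonal component kills another copy of U, so that component is zero. A nonzero off-diagonal component would give 𝔥 ≅ gl_n by Proposition 6, which is impossible. Thus 𝔥 = 𝔤.

For T ∈ P₂, define Φ_T(ξ)(z) = dT_{μ(z,ξ)}. By (5) and (6), Φ_T maps V\* to K¹(𝔤), and Φ_T ≠ 0 if T ≠ 0. Taking for T a nonzero derivative of f of order d−2 shows that K¹(𝔤) ≠ 0. So (F3) applies.

Lemma 5 excludes list (b). In list (a), the connected group contains a scalar ζ with ζ² ≠ 1, except for sl₄ on S²ℂ⁴. It remains to exclude this pair.

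Let 𝔱 be the diagonal Cartan subalgebra of sl₄. By invariance it suffices to show that f vanishes on 𝔱\* ⊂ 𝔤\*. For p ∈ 𝔱\*, both f(p) and df_p are 𝔱-invariant. Up to the Weyl group, the only two monomials of opposite weights are x = e₁e₂ and y = e₃e₄. So it suffices to show that u = f(x,y)|_{𝔱\*} is zero.

Put z = e₁² and η = E₁₁−E₂₂. Comparing weights gives

df_p(x,y) = du_p, df_p(z,x) = 0, df_p(y,z) = c(p)E₁₂

for some polynomial c. Equivariance says that

$$p([A,df_p(y,z)])=f(Ay,z)(p)+f(y,Az)(p).$$

For A = E₂₁ this becomes cη = 2u. Identity (5) gives 2∂u + c = 0, where ∂ is differentiation along ε₁ ∈ 𝔱\*. Since ∂η = 1, we obtain ∂(ηu) = 0. Every line in the direction ε₁ meets the hyperplane η = 0, so u = 0. ∎

**Lemma 8.** *In type M, the space P₂ is the line ℂf₂. Moreover P₁^𝔤 = 0, and P_d = 0 for d ≥ 3.*

*Proof.* By (F5), P₁^𝔤 = 0 and f₂ ∈ P₂^𝔤. The contraction of f₂(A) with ω is proportional to tr A² + B(A,A) dim V/(2 dim V+8). This is positive at a coroot, so f₂ ≠ 0. By Proposition 7 its support is 𝔤. Equivalently, p ↦ (df₂)_p is injective.

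Identify V\* with V so that μ(z,u)(A) = ω(Az,u), which is symmetric in z and u. The nonzero equivariant map Φ_{f₂}: V → K¹(𝔤) is bijective by (F5). So for any T ∈ P₂ there is L ∈ End V with

$$dT_{\mu(z,u)}=(df_2)_{\mu(z,Lu)}.$$

The left side is symmetric in z and u. By injectivity, ω(ALu,z) = ω(Au,Lz) for all A ∈ 𝔤. Hence L preserves the kernel of every A ∈ 𝔤, and therefore preserves the highest weight line of every Borel subalgebra. These lines form an irreducible cone spanning V. The cone lies in a single eigenspace of L, so L is scalar. Thus T ∈ ℂf₂.

If f ∈ P₃, then ∂_p f = ℓ(p)f₂ for a linear form ℓ, and ℓ(p)∂_q f₂ = ℓ(q)∂_p f₂. Taking q ≠ 0 in ker ℓ gives ℓ = 0. So P₃ = 0, and differentiation gives P_d = 0 for d > 3. ∎

The degree-one case is essentially in [EGG, §2.4]. We include the form we need.

**Lemma 9.** *Let V be faithful and let 0 ≠ f ∈ P₁^𝔤. Suppose that V is irreducible, or that V = U₁⊕U₂ with each U_i irreducible and f(U_i,U_i) = 0. Then f makes 𝔩 = 𝔤⊕V an irreducible symmetric pair, and f has support 𝔤.*

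*Proof.* By (5), 𝔩 is a ℤ/2-graded Lie algebra. Its radical 𝔯 = 𝔯₀⊕𝔯₁ is graded. The ideal [𝔯₁,V] of 𝔤 lies in [𝔯,𝔩], so it acts nilpotently on V. As V is semisimple and faithful, this ideal is zero. The hypotheses imply that no nonzero x ∈ V has f(x,V) = 0, so 𝔯₁ = 0. Then 𝔯₀ kills V, so 𝔯₀ = 0. Thus 𝔩 is semisimple.

A decomposition of 𝔩 into two nonzero graded ideals would split V into two nonzero submodules with different annihilators. These would have to be U₁ and U₂, contradicting f(U₁,U₂) ≠ 0. So 𝔩 has no proper nonzero graded ideal. In particular the graded ideal f(V,V)⊕V is all of 𝔩. ∎

## 4. Proofs of Theorems 1 and 2

Recall that the isotropy module of an irreducible symmetric pair is either irreducible, or equal to U⊕U\* with U irreducible and the centre acting nontrivially. It therefore has a unique invariant symmetric form up to scale. It also follows that every irreducible constituent of any basic pair is faithful. In particular, basic pairs are indecomposable.

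*Proof of Theorem 1.* Identity (5) involves no derivatives with respect to 𝔫. Hence

$$P(\mathfrak g,V)^{\mathfrak g}=(S\mathfrak n)^{\mathfrak n}\otimes P(\mathfrak g',V)^{\mathfrak g'}.$$

By Lemma 4, it suffices to compute P_d^𝔤 for faithful V. For d = 0 we get all invariant two-forms.

Let d ≥ 1. Refine (3) to a decomposition V = ⊕U_j into irreducibles. Consider a nonzero component f_{jk} of an element of P_d^𝔤, and put W = U_j+U_k. The support 𝔥 of f_{jk} kills all other summands, so 𝔥 embeds in the image of 𝔤 in gl(W). Apply Proposition 6, Proposition 7 or Lemma 9 to this image. We find that 𝔥 maps onto it and that (𝔥,W) is basic. Hence 𝔤 = 𝔥⊕Ann(W), and (𝔥,W) is a direct summand of (𝔤,V).

The modules U_j and U_k are nontrivial and have the same annihilator, so they lie in the same V_i. Since 𝔥 kills the other summands of (3), it lies in 𝔤_i. Thus (𝔥,W) is a basic direct summand of (𝔤_i,V_i). This forces i ≥ 1 and (𝔥,W) = (𝔤_i,V_i). We conclude that

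$$P_d(\mathfrak g,V)^{\mathfrak g}=\bigoplus_{i\ge1}P_d(\mathfrak g_i,V_i)^{\mathfrak g_i}\qquad(d\ge1).$$

The classical summands are computed in (F1), and those of type M in Lemma 8.

In type S, the observation on scalars shows that a nonzero invariant has a single component. Propositions 6 and 7 then exclude d ≥ 2. For f ∈ P₁^𝔤, the restriction to V of the Killing form of 𝔤⊕V depends linearly on f. By Lemma 9 it is nonzero when f ≠ 0. It lies in the one-dimensional space (S²V\*)^𝔤, so P₁^𝔤 = ℂf₁. ∎

*Proof of Theorem 2.* For i ≥ 1 the module V_i has no 𝔤_i-invariants. So invariant two-forms split along (3), and Theorem 1 gives the tensor product decomposition. When deg κ_i ≤ 1, equivariance and (1) are the Jacobi identity for 𝔩.

For classical summands, rescale V_i to make the leading coefficient 1. In type GL, also remove the next coefficient by a shift A ↦ A + λ tr A, as in [LT, §1.1]. The factor is then a specialization of the central parameters of a universal algebra of [LT] or [T]. The main theorem of [LT] and [T, Theorem 5.1] identify these universal algebras with the stated W-algebras.

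In type M we use Premet's presentation [P, Theorem 6.1]. For minimal e, the algebra U(𝔰,e) is generated by 𝔤, V and a central element C. Its relations are those of U(𝔤)⋉TV together with

$$[x,y]=\tfrac12\omega(x,y)C+q(x,y),$$

where ω is suitably normalized and q(x,y) ∈ U(𝔤) has degree at most two. The quadratic symbol of q is a nonzero multiple of ω(A²x,y) plus a multiple of B(A,A)ω(x,y). It is nonzero, since A² is not a scalar for general A ∈ 𝔤.

Ordered monomials in the generators form a basis of the W-algebra. So each quotient U(𝔰,e)/(C−c), with c ∈ ℂ, is an infinitesimal Hecke algebra. Theorem 1 then gives q = a·sym f₂ + bω with a ≠ 0. Varying c and rescaling V produces every PBW parameter of degree two. ∎

## 5. Proof of Theorem 3

**Step 1: finitely many rigid classes.** Let t be rigid. Every element of ρ(G) near t is conjugate to te^A, with A ∈ 𝔤′ small and commuting with t. The operator 1−te^A is invertible on V_t. If its rank is at most two, then AVᵗ = 0, and so A = 0. Thus the class of t is open in the variety

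Σ = {g ∈ ρ(G) : rank(1−g) ≤ 2}.

It is also closed, because t is semisimple. So it is a union of connected components of Σ, and there are finitely many such classes.

**Step 2: reformulation.** Call any linear map κ: Λ²V → O(G)\* satisfying (2) a *solution*. Let M be the quotient of Λ²V⊗O(G) by the O(G)-submodule generated by the elements

$$\textstyle\sum_{\rm cyc}(x\wedge y)\otimes\xi(z-gz),\qquad \xi\in V^*.$$

This is a finitely generated G-equivariant O(G)-module. The solutions form M\*, and the PBW parameters are identified with (M^G)\*.

Call the three kinds of summands inside (4) *elementary*. They are solutions. For λ_a∗φ_a this follows from ρ(ng) = ρ(g) for n ∈ N. For the other two kinds, note that a two-form θ of rank two satisfies Σ_cyc θ(x,y)z ∈ ker θ, and the relevant group elements fix ker θ pointwise. Since Av preserves solutions, every map (4) is a PBW parameter.

The sums of elementary solutions form the image of the transpose of a linear map

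$$M\longrightarrow\bigoplus_aO(N)\oplus\bigoplus_jO(\rho^{-1}t_j)\oplus\bigoplus_iO(\rho^{-1}T_i),$$

where all three sums are finite. It suffices to prove that this map is injective on M^G. Suppose, then, that a nonzero m ∈ M^G is killed by every elementary solution. It is also killed by their G-conjugates.

**Step 3: localization.** The support of m in G is nonempty, closed and stable under conjugation. So it contains a semisimple element s. Let C be the centralizer of s, a reductive group, and let 𝔠 = Lie C.

The map G×C → G given by (g,c) ↦ gcg⁻¹ is smooth at (1,s). By equivariance, the pullback of (M,m) along this map is isomorphic to the pullback of (M|_C, m|_C) along the second projection. Flat local homomorphisms are faithfully flat, so m|_C has a nonzero germ at s.

By Krull's intersection theorem, m|_C is nonzero modulo some power of the maximal ideal of s. Since C is reductive, some C-invariant functional on this finite-dimensional quotient does not kill m. We obtain a solution

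$$\kappa=\delta_s*\operatorname{sym}f,\qquad f\in(\Lambda^2V^*\otimes S\mathfrak c)^C,\qquad \kappa(m)\neq0.$$

Put t = ρ(s), and let D be the operator of Lemma 4 for 𝔠. Equation (2) becomes

$$\textstyle(1-te^D)\sum_{\rm cyc}z\otimes f(x,y)=0.\tag{8}$$

The operator 1−te^D respects the decomposition V = V_t⊕Vᵗ and is invertible on V_t⊗S𝔠. Hence ξ∧f = 0 for every ξ ∈ V\* that vanishes on Vᵗ. As f ≠ 0, this forces dim V_t ≤ 2.

If dim V_t = 1, then f ∈ (V_t)\*⊗(Vᵗ)\*⊗S𝔠. The element s acts on this space by a scalar different from 1, which contradicts invariance. So t is either the identity or a bireflection. We show that κ(m) = 0 in both cases.

**Step 4: the case t = 1.** Here 𝔠 = (𝔠∩𝔫)⊕𝔤′, and (8) gives f ∈ S(𝔠∩𝔫)⊗P(𝔤′,V)^{𝔤′}. By Theorem 1, κ is a sum of elementary solutions and of terms λ∗sym f_{i,d}, where λ ∈ O(N)\*, the summand i is classical, and d ≥ 3 lies in Δ_i.

The element ω_i⊗X_iᵈ lies in P_d(𝔤_i,V_i). Consider the equivariant polynomial map A ↦ Aᵈ from 𝔤_i to Λ²V_i. In type GL, we view Aᵈ as an element of ℂⁿ⊗ℂⁿ\*. In types Sp and O we use the invariant form, and the parity of d makes Aᵈ a bivector. This map pairs nontrivially with ω_i⊗X_iᵈ. So the invariant projection of ω_i⊗X_iᵈ is a nonzero multiple of f_{i,d}, and

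$$f_{i,d}\in\mathbb C\,\omega_i\otimes X_i^d+\mathfrak g'\cdot P_d(\mathfrak g',V).$$

The solution λ∗sym(ω_i⊗X_iᵈ) is elementary. The solutions in λ∗sym(𝔤′·P_d) kill m, because m is invariant and N centralizes 𝔤′. Hence κ(m) = 0.

**Step 5: the case of a bireflection.** Now f = ω_t⊗u for some u ∈ S𝔠. In (8), take for x,y a basis of V_t, and take z ∈ Vᵗ. This gives D(z⊗u) = 0, and therefore

$$u\in S\big((\mathfrak c\cap\mathfrak n)\oplus\mathfrak z\big),\qquad \mathfrak z=\{A\in\mathfrak c\cap\mathfrak g':AV^t=0\}.$$

If 𝔷 = 0, then t is rigid and κ is conjugate to an elementary solution. So κ(m) = 0.

Suppose 𝔷 ≠ 0. The element s and the centre of 𝔠 act trivially on S𝔠, so they preserve ω_t. Thus t has determinant 1 on V_t, and 𝔠 acts on V_t with trace zero. The ideal 𝔷 acts faithfully and semisimply on V_t. So it is either a Cartan subalgebra of sl(V_t) or all of sl(V_t). Choose X ∈ 𝔷 with eigenvalues ±1 on V_t, and put T = exp(ℂX). Since t commutes with X, we have t ∈ T.

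*Claim: T is conjugate to some T_i.* Let Γ be the identity component of ρ(G). The centralizer of X in Γ is connected and commutes with t. Its Lie algebra therefore lies in 𝔠, so it fixes a generator b of Λ²V_t. The orbit ΓX is closed. Hence γX ↦ γb extends to an equivariant polynomial map β: 𝔤′ → Λ²V.

Take a suitable homogeneous component of β and multiply it by a power of tr A². We may then assume that β is homogeneous of degree d ≥ 3 and that ω_t(β(X)) ≠ 0. So ω_t⊗Xᵈ ∈ P_d(𝔤′,V) has nonzero invariant projection.

By Theorem 1, this projection is nonzero on Λ²V_i for some classical i. The same is then true of ω_t. Since V_i is X-stable, it contains V_t. Thus X kills the other summands of (3), and X ∈ 𝔤_i. In each classical type, a semisimple element with eigenvalues 1, −1, 0, …, 0 is conjugate to ±X_i. This proves the claim.

Let Z be the connected group with Lie algebra 𝔷, so that Z = T or Z = SL(V_t). Contraction with ω_t, followed by restriction, defines a map M → O(ρ⁻¹Z). Let ψ be the image of m. By the claim and our assumption on m, the function ψ vanishes on ρ⁻¹T. It is invariant under conjugation by ρ⁻¹Z, and the conjugates of T are dense in Z. Hence ψ = 0.

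But κ = ω_t ν for a distribution ν on ρ⁻¹Z, so κ(m) = ν(ψ) = 0. Steps 4 and 5 contradict Step 3, and (4) is proved.

**Step 6: the faithful case.** Let t = t_j. Its class is closed, so the values at t of the equivariant maps G → Λ²V are exactly the bivectors fixed by the centralizer of t. The form ω_t is nonzero on this space if and only if the centralizer fixes ω_t. This is the stated determinant condition.

By Step 1, there is an invariant function χ equal to 1 on the class of t and to 0 on the rest of Σ. The rest of Σ contains 1, the other rigid classes and every T_i. Multiplication by χ³ commutes with Av and fixes ω_tδ_t. It kills every other term of (4), including the φ_a, which have order at most two at the identity. This proves linear independence. ∎
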